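\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\MAX}{{\rm MAX}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the uniqueness of the Wulff shape in Serrin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Serrin's symmetry theorem for the anisotropic $p$-Laplacian, in $\R^n$ and in convex cones, for a class of nonlinearities containing all the powers of Lane--Emden type. In particular, Wulff shapes are the only critical domains of the first anisotropic eigenvalue. The proof assigns to each solution a model solution whose maxima form a sphere, compares the two gradients, and shows that the sphere reduces to a point.
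\end{abstract}

\maketitle

\section{Introduction}

The classification of the domains on which an elliptic equation can be solved with constant Dirichlet and Neumann data goes back to Serrin~\cite{Ser}. He showed that, for positive solutions of $\Delta u+f(u)=0$, the only smooth bounded domains with this property are the balls. His proof uses moving planes and applies to general $f$. Weinberger~\cite{Wei} found a second proof for constant $f$, based on a gradient estimate and on the Pohozaev identity. It was extended to degenerate operators in~\cite{GL,FK}.

There are two natural versions of the problem in which no reflections are available. In the first, the Euclidean norm is replaced by a general one, and balls by Wulff shapes. For constant $f$ this was solved by Cianchi and Salani~\cite{CS} and by Wang and Xia~\cite{WX}, see also~\cite{BC}. In the second, the domain lies in a convex cone, with a Neumann condition on the walls. For constant $f$ this was solved by Pacella and Tralli~\cite{PT}, with extensions in~\cite{CR,Weng}.

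Much less is known when $f$ depends on $u$. The symmetry results in~\cite{BFK,DPV} concern the Dirichlet problem in a domain already known to be a Wulff shape, those in~\cite{CFR,CDGL} concern entire solutions, and the index method of~\cite{Mira} is confined to simply connected planar domains. To our knowledge both versions of Serrin's problem have remained open even for the first eigenfunction, that is, for $f(u)=\lambda u$. Adapting the comparison strategy developed by Borghini, Chru\'sciel and Mazzieri~\cite{BCM} for static black holes, we solve both versions for a class of nonlinearities that includes this one.

Let $n\geq2$, $1<p<\infty$ and $c>0$. Given a norm $H$ and a convex cone $\C\subseteq\R^n$ with outer normal $\nu$, we set $V=H^{p-1}\na H$ and consider the problem
\begin{equation}\label{eq:prob}
\begin{cases}
-\dv V(\na u)=f(u),\quad u>0 & \text{in }\Om,\\
u=0,\quad H(\na u)=c & \text{on }\pa\Om\cap\C,\\
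V(\na u)\cdot\nu=0 & \text{on }\pa\Om\cap\pa\C,
\end{cases}
\end{equation}
where $\Om\subset\C$ is a bounded domain. The function $f$ is always continuous on $[0,\infty)$, and positive and locally Lipschitz on $(0,\infty)$. We write $F(t)=\int_0^tf$. The dual norm of $H$ is denoted by $H_0$, and $W_R(x_0)=\{H_0(x-x_0)<R\}$ is the Wulff shape with center $x_0$ and radius $R$.

\begin{theorem}[Uniqueness of the Wulff shape]\label{thm:main}
Let $u$ be a solution of~\eqref{eq:prob}, and assume that
\begin{equation}\label{eq:sub}
F\,f'\,\leq\,\Big(1-\frac1p+\frac1n\Big)f^2\qquad\text{a.e. in }(0,\max u).
\end{equation}
Then there are $x_0\in\overline\C$ and $b>0$ such that $\Om=\C\cap W_b(x_0)$, and $u$ is a decreasing function of $H_0(x-x_0)$. Moreover, $(x-x_0)\cdot\nu=0$ on $\pa\C\cap W_b(x_0)$.
\end{theorem}

Let us specify the setting. The norm $H$ is smooth away from the origin, where the Hessian of $H^2$ is assumed to be positive definite. The cone $\C$ is either $\R^n$, or an open convex cone with vertex at the origin whose boundary is $C^2$ away from the vertex. A \emph{solution} is a compactly supported Lipschitz function $u:\overline\C\to[0,\infty)$ such that $\Om=\{x\in\C:u(x)>0\}$ is nonempty and connected, and such that, with $\hOm=\{x\in\overline\C:u(x)>0\}$,
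\begin{itemize}
\item[(a)] $u$ is $C^1$ on $\hOm$, except possibly at the vertex if $\pa\C$ is not $C^2$ there;
\item[(b)] $\int V(\na u)\cdot\na\zeta=\int f(u)\zeta$ for every Lipschitz $\zeta$ with compact support in $\hOm$;
\item[(c)] $H(\na u(x))\to c$ as $u(x)\to0$, $x\in\Om$.
\end{itemize}
Unless otherwise indicated, integrals are taken over $\Om$. No regularity of the free boundary is required. For instance, when $\C=\R^n$, every weak solution in $C^1(\overline\Om)$, extended by zero, is a solution in this sense.

For $p<n$, condition~\eqref{eq:sub} says that $F^{1/p^*}$ is concave, where $p^*=np/(n-p)$ is the Sobolev exponent. It holds for nonincreasing $f$, and for $u^q$ and $(1+u)^q$ with $0\leq q\leq p^*-1$. For $p\geq n$ it holds for all these powers with $q\geq0$, and for $e^u$. Since supercritical powers admit no solutions, we obtain a complete answer for the Lane--Emden equation.

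\begin{corollary}\label{cor:LE}
The conclusion of Theorem~\ref{thm:main} holds for $f(u)=\lambda u^q$, for all $\lambda>0$ and $q\geq0$. In particular, if the first Dirichlet eigenfunction $u\in C^1(\overline\Om)$ of the anisotropic $p$-Laplacian in a bounded domain $\Om\subset\R^n$ satisfies $H(\na u)=c>0$ on $\pa\Om$, then $\Om$ is a Wulff shape.
\end{corollary}

By Hadamard's formula, the last condition expresses that $\Om$ is critical for the first eigenvalue among the domains of the same volume. That Wulff shapes are the minimizers was proved in~\cite{BFK}.

We now describe the method. In~\cite{BM,BCM}, a region of a static spacetime is compared with the Schwarzschild--de Sitter solution having the same surface gravity. The parameter of this solution is the \emph{virtual mass} of the region. The comparison yields a sharp gradient estimate, and rigidity is read from the behaviour of this estimate at the set of the maxima of the lapse. In our problem, the surface gravity is replaced by the constant $c$. The models are the functions $\ffi(H_0(x))$, where
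\begin{equation}\label{eq:model0}
\big(r^{n-1}|\ffi'|^{p-1}\big)'=r^{n-1}f(\ffi)\quad\text{for }r>a,\qquad\ffi(a)=\max u,\qquad\ffi'(a)=0 .
\end{equation}
Their maxima form the boundary of a Wulff shape, whose radius $a\geq0$ plays the role of the mass. Our second result does not require~\eqref{eq:sub}.

\begin{theorem}[Gradient estimate]\label{thm:grad}
Let $u$ be a solution of~\eqref{eq:prob}. There are $0\leq a<b$ such that the decreasing solution of~\eqref{eq:model0} satisfies $\ffi(b)=0$, $\ffi'(b)=-c$ and
\[
H(\na u)\,\leq\,|\ffi'|\circ\Psi\quad\text{in }\Om,\qquad\text{where }\Psi=\ffi^{-1}\circ u .
\]
\end{theorem}

The scheme of~\cite{BM,BCM} was applied to isotropic overdetermined problems in dimension two in~\cite{ABM,EM}, and in~\cite{ABM} it is combined with the Pohozaev identity. In those works, as in~\cite{BCM}, uniqueness is obtained when the set of the maxima contains a hypersurface. Here we make no assumption on this set. We prove instead that $a=0$, by means of an integral identity in which both the deficit in the gradient estimate and the radius $a$ appear with the same sign.

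Two further ingredients have earlier sources. Our proof of the gradient estimate uses a two-point function and a continuous family of barriers, as in Andrews and Xiong~\cite{AX}; see~\cite{Kro,BQ,AC} for the case of eigenfunctions. The idea of pairing a gradient comparison with an integral identity, under a differential inequality on the nonlinearity, comes from the work on static stars of Beig and Simon~\cite{BS} and of Lindblom and Masood-ul-Alam~\cite{LM}.

In Section~\ref{sec:models} we introduce the models, and in Section~\ref{sec:gap} we show that the gradient estimate propagates along continuous families of them. In Section~\ref{sec:max} we study the set of the maxima and select the model attached to a given solution. The results stated above are proved in Section~\ref{sec:proof}. Section~\ref{sec:rem} explains what is left open for general $f$.

\section{Model solutions}\label{sec:models}

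From now on $u$ is a fixed solution, $M=\max u$ and $p'=p/(p-1)$. We need a larger family than~\eqref{eq:model0}, in which the initial slope and the dimension may vary. Let
\[
\PP=\{(a,\sigma,k):a>0,\ \sigma\geq0,\ k\geq n-1\}\cup\{(0,0,k):k\geq n-1\}\subset\R^3 .
\]
The model with parameter $P=(a,\sigma,k)\in\PP$ is the solution of
\begin{equation}\label{eq:model}
\ffi(a)=M,\qquad(-\ffi'(r))^{p-1}=r^{-k}\Big(a^k\sigma^{p-1}+\int_a^rs^kf(\ffi(s))\,ds\Big)\quad\text{for }r>a .
\end{equation}

\begin{lemma}\label{lem:model}
Problem~\eqref{eq:model} has a unique maximal positive solution. It is defined on an interval $[a,b)$, with $b\leq\infty$, and decreases strictly to $0$. For $t\in(0,M]$ set $r(t)=\ffi^{-1}(t)$ and $w(t)=-\ffi'(r(t))$. Then:
\begin{itemize}
\item[(i)] the energy $e=w^p/p'+F$ satisfies $e'=k\,w^{p-1}/r>0$ on $(0,M)$;
\item[(ii)] $w$ extends to a continuous function of $(t,P)\in[0,M]\times\PP$, and $b<\infty$ if $w(0)>0$;
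\item[(iii)] for fixed $a>0$ and $k$, we have $\min_{[0,M]}w\to\infty$ as $\sigma\to\infty$;
\item[(iv)] if $\sigma=0$ then $w^p(t)\leq C(M-t)$, and if $a=0$ then $w^{p-1}/r\to f(M)/(k+1)$ as $t\to M$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t_0\in(0,M)$, and extend $f|_{[t_0,M]}$ to $\R$ by constants. Then $\log f$ is bounded and Lipschitz. Hence, on bounded intervals, the value of $\ffi'(r)$ given by~\eqref{eq:model} is a Lipschitz function of $\ffi$ in the supremum norm on $[a,r]$. Picard iteration gives a unique global solution. By uniqueness and the Arzel\`a--Ascoli Theorem, $\ffi(a+\cdot)$ and $\ffi'(a+\cdot)$ depend continuously on $P$, locally uniformly. At $a=0$ we use here that $(a/r)^k\sigma^{p-1}\leq\sigma^{p-1}$. Since the extended $f$ is bounded away from zero, the level $t_0$ is reached. As $t_0$ is arbitrary, we obtain $\ffi$, together with the continuity of $r$ and $w$ on $(0,M]\times\PP$.

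Differentiating~\eqref{eq:model}, we find
\begin{equation}\label{eq:ode}
r'=-\frac1w,\qquad\big(w^{p-1}\big)'=-\frac1w\Big(f-\frac{k\,w^{p-1}}{r}\Big),
\end{equation}
and (i) follows. In particular $w^p\leq p'e(M)$, so that $e'$ is bounded on $(0,t_0]$, locally uniformly in $P$. Thus $e$, and with it $w$, extends continuously to $t=0$. Together with $r'=-1/w$, this proves (ii). As long as $r\leq2a$ we have $w\geq2^{-k/(p-1)}\sigma$, and for large $\sigma$ the level $0$ is reached within this range. This gives (iii). Finally, (iv) follows from $e(t)\leq e(M)=F(M)$ and from~\eqref{eq:model}.
\end{proof}

When $w(0)>0$ we set $r(0)=b$ and define the \emph{pseudo-radial function}
\[
\Psi=r\circ u:\overline\C\to[a,b].
\]
It is continuous, and $\na\Psi=-\na u/w(u)$ where $0<u<M$. If $\sigma>0$, the same formula holds on all of $\hOm$.

\begin{lemma}\label{lem:lip}
Let $w(0)>0$. If $H(\na u)\leq L\,w(u)$ in $\Om$, then $\Psi(y)-\Psi(x)\leq L\,H_0(y-x)$ for all $x,y\in\overline\C$.
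\end{lemma}

\begin{proof}
We may assume that $x,y\in\C$ and $\Psi(x)<\Psi(y)$. The segment $[x,y]$ contains a subsegment along which $\Psi$ passes from $\Psi(x)$ to $\Psi(y)$, staying strictly between these values. In its interior $0<u<M$, and it suffices to integrate $\na\Psi\cdot v\leq H(\na\Psi)H_0(v)$ along it.
\end{proof}

\section{A gap principle for the gradient}\label{sec:gap}

We recall the duality relations $H(\na H_0)=1$, $H_0(V(\xi))=H^{p-1}(\xi)$ and $V(\na H_0(z))=z/H_0(z)$. The divergence of the last one gives
\begin{equation}\label{eq:trace}
\tr\big[DV(\na H_0(z))\,D^2H_0(z)\big]=\frac{n-1}{H_0(z)} .
\end{equation}
The map $V$ is strictly monotone, and $DV(\xi)$ is symmetric and positive definite for $\xi\neq0$. By standard regularity theory, $u$ is $C^2$ near the points of $\Om$ where $\na u\neq0$. By (a) and (b), the condition $V(\na u)\cdot\nu=0$ holds pointwise on the $C^2$ part of $\pa\C\cap\hOm$. If $\sigma>0$ and $\omega=H^p(\na\Psi)$, then~\eqref{eq:ode} gives
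\begin{equation}\label{eq:Psi}
\dv V(\na\Psi)=\frac{k\,\omega}{\Psi}+(1-\omega)\,\frac{f(u)}{w^{p-1}(u)}\quad\text{in }\Om,\qquad V(\na\Psi)\cdot\nu=0\quad\text{on }\pa\C\cap\hOm,
\end{equation}
in the same weak sense as in (b). Notice that $f$ disappears from the equation where $\omega=1$.

\begin{proposition}[Gap principle]\label{pro:gap}
Let $P\in\PP$ satisfy $\sigma>0$ and $w(0)>c$, and let $L=\sup_\Om H(\na\Psi)$. Then either $L\leq1$ or $L\geq k/(n-1)$.
\end{proposition}

\begin{proof}
Assume that $L>1$. Then the function
\[
Z(x,y)=\Psi(y)-\Psi(x)-H_0(y-x),\qquad x,y\in\overline\C,
\]
is positive somewhere. If $Z(x,y)>0$, then $u(x)>0$ and $0<H_0(y-x)<b-a$. Hence $Z$ attains its maximum on a nonempty compact set $\mathcal M$ that does not meet the diagonal.

\smallskip
\emph{Step 1: if $(x,y)\in\mathcal M$, then $u(y)>0$.} Since $w(0)>c$, by (c) there are $\delta\in(0,u(x))$ and $\vartheta<1$ such that $H(\na\Psi)\leq\vartheta$ where $0<u\leq\delta$. Suppose that $u(y)=0$, and let $z$ be the last point of $[x,y]$ at which $u=\delta$. Then $\Psi(y)-\Psi(z)\leq\vartheta H_0(y-z)$. It follows that $Z(x,z)\geq Z(x,y)+(1-\vartheta)H_0(y-z)$, a contradiction.

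\smallskip
\emph{Step 2: if $\pa\C$ is not $C^2$ at the vertex and $(x,y)\in\mathcal M$, then $x,y\neq0$.} This step can be skipped if $\C=\R^n$. We suppose that $y=0$, the other case being symmetric. Set
\[
h(z)=\Psi(0)+H_0(z-x)-H_0(x),\qquad v=h-\Psi .
\]
The function $v$ is Lipschitz and nonnegative, and $v(0)=0$. The field $V(\na h)=(z-x)/H_0(z-x)$ has bounded divergence near $0$. By convexity, its normal component $g=-x\cdot\nu/H_0(z-x)$ on $\pa\C$ is nonnegative. Near $0$ we can write
\[
V(\na h)-V(\na\Psi)=A\na v,\qquad A=\int_0^1DV(\na\Psi+s\na v)\,ds .
\]
The matrix $A$ is bounded and uniformly elliptic, since both gradients are bounded and $\na h$ is bounded away from zero. By~\eqref{eq:Psi},
\begin{equation}\label{eq:super}
\int_\C A\na v\cdot\na\zeta\,\geq\,\int_{\pa\C}g\,\zeta-C\int_\C\zeta
\end{equation}
for all Lipschitz $\zeta\geq0$ supported near $0$. After a bi-Lipschitz flattening of $\pa\C$ and an even reflection, the weak Harnack inequality~\cite[Theorem~8.18]{GT} shows that the average of $v$ on $\C\cap B_R$ is $O(R^2)$. As $v$ is Lipschitz, $S=\sup_{\C\cap B_{2R}}v=o(R)$.

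Test~\eqref{eq:super} with $(S-v)\eta^2$, where $\eta$ is a standard cutoff between $B_R$ and $B_{2R}$. This gives $\int_{\C\cap B_R}|\na v|^2=o(R^n)$. Testing next with $(R-|z|)^+$, we obtain $\int_{\pa\C}g\,(R-|z|)^+=o(R^n)$. Since $-x\cdot\nu$ is nonnegative and homogeneous of degree zero, it must vanish identically. But then $\C+\R x=\C$, and $\pa\C$ is $C^2$ at the vertex, a contradiction.

\smallskip
\emph{Step 3: moving away from the walls.} By Step~2, we can cut off the signed distance from $\pa\C$ to obtain $\chi\in C^2_c(\R^n)$ such that $\na\chi=-\nu$ on $\pa\C$ near the two projections of $\mathcal M$. If $\C=\R^n$ we take $\chi=0$. For small $\ep>0$, let $(x_\ep,y_\ep)$ be a maximum point of
\[
Z_\ep(x,y)=Z(x,y)+\ep\chi(x)+\ep\chi(y).
\]
Along a sequence $\ep\to0$, these points converge to some $(x,y)\in\mathcal M$. Set $\xi_\ep=\na H_0(y_\ep-x_\ep)$. If $y_\ep\in\pa\C$, then $\na\Psi(y_\ep)=\xi_\ep+(\ep+\tau)\nu$ for some $\tau\geq0$. The strict monotonicity of $V$ and the convexity of $\C$ then give
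\[
0=V(\na\Psi(y_\ep))\cdot\nu>V(\xi_\ep)\cdot\nu=\frac{(y_\ep-x_\ep)\cdot\nu}{H_0(y_\ep-x_\ep)}\geq0,
\]
which is absurd. In the same way $x_\ep\notin\pa\C$. Thus $x_\ep,y_\ep\in\Om$, and both $\na\Psi(x_\ep)$ and $\na\Psi(y_\ep)$ are equal to $\xi_\ep+O(\ep)$. In particular, $\Psi$ is $C^2$ near these points.

\smallskip
\emph{Step 4: second order conditions.} Set $s=\Psi(x)$, $t=\Psi(y)$ and $d=H_0(y-x)$, so that $t-s>d>0$. Let $S_\ep$ and $T_\ep$ be the positive square roots of $DV(\na\Psi(x_\ep))$ and $DV(\na\Psi(y_\ep))$. The second derivative of $Z_\ep$ at $(x_\ep,y_\ep)$ is nonpositive in each direction $(sS_\ep e_i,\,tT_\ep e_i)$, where $e_1,\dots,e_n$ is the standard basis. Summing over $i$, we get
\begin{multline*}
t^2\,\dv V(\na\Psi)(y_\ep)-s^2\,\dv V(\na\Psi)(x_\ep)\\
\leq\,\tr\big[(tT_\ep-sS_\ep)^2D^2H_0(y_\ep-x_\ep)\big]+O(\ep).
\end{multline*}
As $\ep\to0$, we have $\omega\to1$ at both points, while $S_\ep$ and $T_\ep$ converge to the square root of $DV(\na H_0(y-x))$. From~\eqref{eq:Psi} and~\eqref{eq:trace} we obtain
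\[
k\,(t-s)\,\leq\,(t-s)^2\,\frac{n-1}{d}.
\]
Since $t-s\leq Ld$ by Lemma~\ref{lem:lip}, we conclude that $k\leq(n-1)L$.
\end{proof}

\begin{corollary}\label{cor:path}
Let $\gamma:[0,1]\to\PP$ be continuous. Assume that $\min_{[0,M]}w_{\gamma(0)}>\sup_\Om H(\na u)$, and that $w_{\gamma(\tau)}(0)>c$ for every $\tau<1$. Then $H(\na u)\leq w_{\gamma(1)}(u)$ in $\Om$.
\end{corollary}

\begin{proof}
Fix $\tau_1<1$, and let $\gamma_\ep=\gamma+(\ep,\ep,\ep)$. By Lemma~\ref{lem:model}(ii), for small $\ep>0$ we have $w_{\gamma_\ep(\tau)}(0)>c$ for all $\tau\leq\tau_1$. Moreover, the function
\[
L(\tau)=\sup_\Om\frac{H(\na u)}{w_{\gamma_\ep(\tau)}(u)}
\]
is continuous on $[0,\tau_1]$, and $L(0)<1$. By Proposition~\ref{pro:gap}, it takes no value in the interval $(1,1+\ep/(n-1))$. Hence $L(\tau_1)\leq1$. We conclude by letting first $\ep\to0$ and then $\tau_1\to1$.
\end{proof}

\section{Analysis of the set of the maxima}\label{sec:max}

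Let $\MAX(u)=\{x\in\overline\C:u(x)=M\}$, and let
\[
m(t)=\int_{\{u>t\}}f(u)
\]
be the flux through the level $t$. Testing the equation with $\int_0^ug$ and using Fubini's Theorem, we get
\begin{equation}\label{eq:flux}
\int g(u)\,H^p(\na u)=\int_0^Mg(t)\,m(t)\,dt .
\end{equation}
This holds first for continuous $g$ vanishing near $0$, and then for all bounded Borel functions $g$. Consequently, for every Lipschitz function $\theta$ with $\theta(0)=0$,
\begin{equation}\label{eq:test}
\int\theta'(u)\,H^p(\na u)=\int\theta(u)\,f(u).
\end{equation}

In~\cite{BCM}, the set of the maxima is controlled by a reverse {\L}ojasiewicz inequality. By Lemma~\ref{lem:model}(iv), comparison with a model having $\sigma=0$ gives such an inequality, with the optimal exponent. We use it as follows.

\begin{lemma}\label{lem:null}
If $H^p(\na u)\leq C(M-u)$ in $\Om$, then $|\MAX(u)|=0$.
\end{lemma}

\begin{proof}
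By~\eqref{eq:flux}, we have
\[
\delta\,f(M)\,|\MAX(u)|\,\leq\,\int_{M-\delta}^Mm\,\leq\,C\,\delta\,\big|\{M-\delta<u<M\}\big| .
\]
Divide by $\delta$ and let $\delta\to0$.
\end{proof}

The next result deals with the models whose set of maxima is a point.

\begin{proposition}\label{pro:center}
Let $P=(0,0,k)$. Assume that $w(0)>0$ and that $H(\na u)\leq w(u)$ in $\Om$. Then $k=n-1$. If moreover $H(\na u)=w(u)$ on $\{0<u<M\}$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Fix $x_0\in\MAX(u)$, and set $\rho=H_0(x-x_0)$. Since $\Psi(x_0)=0$, Lemma~\ref{lem:lip} gives $\Psi\leq\rho$. Therefore, for $R<b$, the function $\zeta=(R-\rho)^+$ has compact support in $\hOm$. Let $D=\C\cap W_R(x_0)$. The Divergence Theorem, applied to $\zeta\,(x-x_0)$, and the convexity of $\C$ give
\begin{equation}\label{eq:cone}
n\int_D\zeta=\int_D\rho+\int_{\pa\C}\zeta\,(x-x_0)\cdot\nu\,\geq\,\int_D\rho .
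\end{equation}
Since $H(\na\rho)=1$, we also have
\begin{equation}\label{eq:CS}
V(\na u)\cdot\na\zeta\leq H^{p-1}(\na u)\leq w^{p-1}(u)\quad\text{a.e. in }D.
\end{equation}
Test the equation with $\zeta$ and let $R\to0$. By~\eqref{eq:cone}, \eqref{eq:CS} and Lemma~\ref{lem:model}(iv),
\[
\Big(\frac{f(M)}{n}-o(1)\Big)\int_D\rho\,\leq\,\int_Df(u)\,\zeta\,\leq\,\int_Dw^{p-1}(u)\,\leq\,\Big(\frac{f(M)}{k+1}+o(1)\Big)\int_D\rho .
\]
Hence $k\leq n-1$, which proves the first claim.

Assume now that $H(\na u)=w(u)$ on $\{0<u<M\}$. The function $g=r/w^{p-1}$ extends continuously to $t=M$, and~\eqref{eq:ode} gives $g'w^p=gf-n$ on $(0,M)$. Testing the equation with $g_\delta(u)\,\zeta$, where $g_\delta(t)=g(\min\{t,M-\delta\})$, we obtain
\[
\int_{\{u<M-\delta\}}\big(g(u)f(u)-n\big)\,\zeta+\int g_\delta(u)\,V(\na u)\cdot\na\zeta=\int g_\delta(u)f(u)\,\zeta .
\]
Let $\delta\to0$. By Lemma~\ref{lem:null} and~\eqref{eq:CS},
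\[
n\int_D\zeta=\int_Dg(u)\,V(\na u)\cdot\na\zeta\,\leq\,\int_D\Psi\,\leq\,\int_D\rho .
\]
Comparing with~\eqref{eq:cone}, and recalling that $R<b$ is arbitrary, we find that $\Psi=\rho$ in $\C\cap W_b(x_0)$, and that $(x-x_0)\cdot\nu=0$ on $\pa\C\cap W_b(x_0)$. Thus $u=\ffi(\rho)$ in $\C\cap W_b(x_0)$, and $u=0$ on $\C\cap\pa W_b(x_0)$. Since $\Om$ is connected, it coincides with $\C\cap W_b(x_0)$.
\end{proof}

We can now select the model attached to $u$. We set
\[
\tF=F-c^p/p' .
\]

\begin{proposition}[Choice of the model]\label{pro:choice}
There is $P=(a,\sigma,n-1)\in\PP$ such that $w(0)=c$ and $H(\na u)\leq w(u)$ in $\Om$. Moreover, either $\sigma=0$ or $\tF(M)\leq0$.
\end{proposition}

\begin{proof}
We first fix a radius $a_1>0$. If $\tF(M)\leq0$, we take $a_1=1$. If $\tF(M)>0$, we observe that, by Lemma~\ref{lem:model}(i), every model with parameter $(a_1,\sigma,n-1)$ satisfies
\[
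e(0)\,\geq\,e(M)-\frac{(n-1)M}{a_1}\big(p'e(M)\big)^{1/p'}\,\geq\,e(M)\Big(1-\frac{C}{a_1F(M)^{1/p}}\Big),
\]
with $C$ independent of $a_1$ and $\sigma$. Since $e(M)\geq F(M)>c^p/p'$, we can choose $a_1$ so large that $w(0)>c$ for all $\sigma\geq0$.

By Lemma~\ref{lem:model}(iii), there is $\sigma_1>0$ such that the model with parameter $(a_1,\sigma_1,n-1)$ satisfies $\min w>\sup H(\na u)\geq c$. Consider the polygonal path
\[
(a_1,\sigma_1,n-1)\ \longrightarrow\ (a_1,0,n-1)\ \longrightarrow\ (0,0,n-1).
\]
If $w(0)>c$ held on the whole path, we could prolong it to a point $(0,0,k)$ with $k>n-1$, preserving this inequality. Corollary~\ref{cor:path} and Proposition~\ref{pro:center} would then contradict each other. Hence there is a first point $P$ of the path at which $w(0)=c$, and Corollary~\ref{cor:path} gives the gradient estimate there. If $\tF(M)>0$, our choice of $a_1$ forces $P$ to lie on the second segment, so that $\sigma=0$.
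\end{proof}

\section{Integral identities and the Uniqueness Theorem}\label{sec:proof}

Throughout this section we set $\beta=(n-p)/p$.

\subsection{Analytic preliminaries}
We need the Pohozaev identity for our class of solutions. For $C^1$ solutions of Dirichlet problems, see~\cite{DMS}. We include a proof, as no regularity of the free boundary is assumed.

\begin{lemma}\label{lem:poho}
Every solution of~\eqref{eq:prob} satisfies $\displaystyle\int\big(n\tF(u)-\beta\,H^p(\na u)\big)=0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a nondecreasing $C^1$ function, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Set $\zeta=\eta(u)$ and $u_\tau(x)=u(\tau x)$, and test the equation with $\zeta\,(u_\tau-u)$. By convexity,
\[
p\,V(\na u)\cdot(\na u_\tau-\na u)\leq H^p(\na u_\tau)-H^p(\na u).
\]
After a change of variables, we obtain
\[
0\,\leq\,\int(u_\tau-u)\big(V(\na u)\cdot\na\zeta-f(u)\zeta\big)+\frac1p\int\big(\tau^{p-n}\zeta(x/\tau)-\zeta(x)\big)H^p(\na u).
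\]
The right hand side vanishes at $\tau=1$, and it is differentiable there by dominated convergence. Its derivative is therefore zero, that is,
\[
\int\Big(\frac{\eta'(u)}{p'}H^p(\na u)-\eta(u)f(u)\Big)\,x\cdot\na u-\beta\int\eta(u)H^p(\na u)=0 .
\]
Since $x\cdot\nu=0$ on $\pa\C$, the divergence of $\eta(u)\tF(u)\,x$ has zero integral. Adding it, we get
\[
\int\eta(u)\big(n\tF(u)-\beta H^p(\na u)\big)=-\int\eta'(u)\,(x\cdot\na u)\Big(\frac{H^p(\na u)}{p'}+\tF(u)\Big).
\]
By (c), on $\{\delta\leq u\leq2\delta\}$ the last factor tends uniformly to zero as $\delta\to0$, and $|x\cdot\na u|\leq CH^p(\na u)$. By~\eqref{eq:flux}, $\int\eta'(u)H^p(\na u)\leq m(0)<\infty$. Hence the right hand side tends to zero.
\end{proof}

\subsection{The comparison identity}
Let $P=(a,\sigma,n-1)$ be given by Proposition~\ref{pro:choice}. On $(0,M)$ we define
\begin{equation}\label{eq:def}
E=\frac{w^p}{p'}+\tF,\qquad\mu=r^{n-1}w^{p-1},\qquad\theta=\frac{r^nE}{\mu},\qquad K=\theta f-n\tF .
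\end{equation}
Since $w(0)=c$ we have $E(0)=0$, so that $E>0$ on $(0,M]$ by Lemma~\ref{lem:model}(i). From~\eqref{eq:ode} we compute
\begin{equation}\label{eq:der}
\mu'=-\frac{r^{n-1}f}{w},\qquad(r^nE)'=-\frac{r^{n-1}}{w}\big(n\tF-\beta w^p\big),\qquad\theta'=\frac{K}{w^p}+\beta .
\end{equation}

\begin{proposition}\label{pro:identity}
If $K>0$ on $(0,M)$, then $a=\sigma=0$ and $H(\na u)=w(u)$ on $\{0<u<M\}$.
\end{proposition}

\begin{proof}
On $\{0<u<M\}$ set $\omega=H^p(\na u)/w^p(u)$, so that $\omega\leq1$. By~\eqref{eq:def} and~\eqref{eq:der},
\[
\theta(u)f(u)-\theta'(u)H^p(\na u)=(1-\omega)K(u)+\big(n\tF(u)-\beta H^p(\na u)\big).
\]
Let $\eta$ be a nonincreasing $C^1$ function, equal to $1$ on $[0,M-2\delta]$ and to $0$ on $[M-\delta,M]$. The product $\eta\theta$ is Lipschitz and vanishes at $0$. Applying~\eqref{eq:test} to it, and using~\eqref{eq:flux}, we obtain
\begin{equation}\label{eq:key}
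\int\eta(u)(1-\omega)K(u)+\int_0^M|\eta'|\,\theta\,m\,dt=-\int\eta(u)\big(n\tF(u)-\beta H^p(\na u)\big).
\end{equation}
Since $\na u=0$ a.e. on $\MAX(u)$, Lemma~\ref{lem:poho} shows that, as $\delta\to0$, the right hand side tends to $n\tF(M)\,|\MAX(u)|$. This number is nonpositive. Indeed, either $\tF(M)\leq0$, or $\sigma=0$ and Lemma~\ref{lem:null} applies. Both terms on the left hand side of~\eqref{eq:key} are nonnegative, so both tend to zero.

From the first term we get $\omega\equiv1$. Formula~\eqref{eq:flux} then says that the image of the Lebesgue measure under $u$ is $m\,w^{-p}\,dt$ on $(0,M)$. By the definition of $m$, this gives $m'=-f\,m/w^p$. By~\eqref{eq:der}, the function $\mu$ solves the same linear equation. Thus $m=C\mu$ for some constant $C>0$, and $\theta m=C\,r^nE$. The second term in~\eqref{eq:key} therefore tends to $C\,a^nE(M)$. It follows that $a=0$, and then $\sigma=0$ by the definition of $\PP$.
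\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
By Proposition~\ref{pro:choice}, it suffices to show that $\sigma=0$. If not, then $\tF\leq0$ on $(0,M)$, so that $K\geq\theta f>0$. This contradicts Proposition~\ref{pro:identity}.
\end{proof}

Condition~\eqref{eq:sub} enters only through the following lemma, in which we use that $\sigma=0$.

\begin{lemma}\label{lem:K}
If~\eqref{eq:sub} holds, then $K>0$ on $(0,M)$.
\end{lemma}

\begin{proof}
Where $\tF\leq0$, we have $K\geq\theta f>0$. The remaining levels form an interval $(t_c,M)$, on which $0<\tF<F$. There we write
\[
K=\frac{f}{\mu}\,\Theta,\qquad\Theta=r^nE-n\,\mu\,\frac{\tF}{f}.
\]
The function $\Theta$ is locally Lipschitz, and by~\eqref{eq:der}
\[
\Theta'=\beta\mu-n\mu\Big(\frac{\tF}{f}\Big)'=-n\mu\Big(1-\frac1p+\frac1n-\frac{\tF f'}{f^2}\Big)\qquad\text{a.e.}
\]
The last bracket is positive. This is clear where $f'\leq0$, while where $f'>0$ it follows from $\tF<F$ and~\eqref{eq:sub}. Thus $\Theta$ is strictly decreasing. Since $\sigma=0$, we have $\mu(M)=0$, and so $\Theta(t)\to a^nE(M)\geq0$ as $t\to M$. Hence $\Theta>0$ on $(t_c,M)$.
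\end{proof}

\subsection{Uniqueness of the Wulff shape}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the model given by Proposition~\ref{pro:choice}. By Lemma~\ref{lem:K} and Proposition~\ref{pro:identity}, its parameter is $(0,0,n-1)$, and $H(\na u)=w(u)$ on $\{0<u<M\}$. The conclusion follows from Proposition~\ref{pro:center}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LE}]
For $f(u)=\lambda u^q$ we have $Ff'/f^2=q/(q+1)$. Thus~\eqref{eq:sub} is equivalent to $n/(q+1)\geq\beta$. By~\eqref{eq:test} with $\theta(t)=t$, we have $\int H^p(\na u)=\lambda\int u^{q+1}$, and Lemma~\ref{lem:poho} reads
\[
\Big(\frac{n}{q+1}-\beta\Big)\,\lambda\int u^{q+1}=\frac{n\,c^p}{p'}\,|\Om|\,>\,0 .
\]
Hence~\eqref{eq:sub} holds whenever a solution exists, and Theorem~\ref{thm:main} applies. The eigenvalue problem is the case $q=p-1$.
\end{proof}

\section{General nonlinearities}\label{sec:rem}

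Theorem~\ref{thm:grad}, and Propositions~\ref{pro:center} and~\ref{pro:identity}, hold for every positive $f$. They reduce Serrin's problem to the positivity of the function $K$ in~\eqref{eq:def}, which involves only the solutions of the ordinary differential equation~\eqref{eq:model0}. Condition~\eqref{eq:sub} is one way of ensuring this. Some restriction is needed in our argument, since $K$ is negative at the levels where $\tF>0$ and $\theta f$ is small.

We have therefore not recovered the full generality that moving planes give for the Euclidean Laplacian in $\R^n$. We do not know whether Theorem~\ref{thm:main} remains true without~\eqref{eq:sub}, or for nonlinearities that change sign.

\end{document}
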